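\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ph}{\phi^\hbar}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill{\bf q.e.d.}\medskip}

\begin{document}

\begin{center}
{\Large Quantum Teichm\"uller space via sums of quadratic forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the Chekhov--Fock theorem on the equivariant
quantization of Teichm\"uller space, in which the pentagon relation comes
from adding three nonnegative numbers in two different orders.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and complete proof of the
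theorem of Chekhov and Fock \cite[Theorem~4]{CF}. Motivated by gravity in
$2+1$ dimensions, this theorem quantizes the Teichm\"uller space of a surface
with holes together with the action of the mapping class group. Every
three-valent fat graph provides coordinates with constant Poisson brackets,
and hence a Weyl algebra. One has to identify the algebras of different
graphs consistently, and the difficulty lies in the pentagon relation.

Classically, this relation says that the recursion $u_{j+1}u_{j-1}=1+u_j$ has
period five. The reason is that
\begin{equation}\label{cl}
u_3=\frac1{u_1}+\frac1{u_0u_1}+\frac1{u_0}=u_{-2}.
\end{equation}
In the quantum theory the $u_j$ are unbounded operators, and a formal
identity between them does not show that they are equal as self-adjoint
operators. We replace each of them by its quadratic form, regarded as a
function on the whole Hilbert space with values in $[0,\infty]$. This
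function determines the operator together with its domain, and calculation
(\ref{cl}) becomes a proof for every $\hbar>0$.

The paper is arranged as follows. We state the classical facts about the
mapping class group (Sec.~2) and the Teichm\"uller space (Sec.~3). Then we
define the quantum algebras and prove the theorem (Sec.~4). Apart from these
classical facts, we quote only textbook analysis, chiefly the Paley--Wiener
theorem and the composition rule for Weyl symbols.

The key ingredient is Lemma~\ref{sum}, which expresses a quantum flip as a
sum of two quadratic forms. Its proof (Sec.~4.1) uses only the absolute value
of Faddeev's quantum dilogarithm \cite{Fa} in one strip, where this function
has no zeros or poles.

A parallel quantization is due to Kashaev \cite{Ka}. We take the reduction to
a recursion from \cite{CF}. There the period is computed in two quantum tori,
at $\hbar$ and $1/\hbar$, and a logarithm is then recovered for irrational
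$\hbar$. Goncharov \cite{Go} pointed out that this argument has a gap. His
proof constructs a Schwartz space for a modular double algebra, establishes a
density theorem for it, and passes from irrational $\hbar$ to all $\hbar$ by
continuity. Woronowicz \cite{Wo} obtains the pentagon identity from his
theory of the operator equation $F(R+S)=F(R)F(S)$. Faddeev, Kashaev and
Volkov \cite{FKV} obtain it from an integral analogue of Ramanujan's
summation formula. The proof below needs no modular double, exponential
equation or Ramanujan integral, and it treats all $\hbar>0$ at once.

The closest work is that of De~Commer, Schrader, Shapiro and Voigt
\cite{DSSV}, continued in \cite{DJM}. They brought form sums into quantum
cluster theory, and the formula of Lemma~\ref{sum} is stated in
\cite[Sec.~1]{DSSV}. Thus neither this formula nor the use of form sums
originates here. They quote the pentagon identity from earlier work and
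discuss its proof in an appendix, which we have not been able to compare with
our argument. Our contribution is a direct proof of the lemma and a short
deduction of the whole theorem from it, on an explicit algebra and with the
classical limit included.

\section{Mapping class group. Flips and relations.}

Let $S$ be a connected oriented surface of finite type with at least one hole
and with $\chi(S)<0$, and let $\cD(S)$ be its mapping class group. By a
\emph{graph} we mean an isotopy class of three-valent fat graphs embedded in
$S$ as deformation retracts. Dually, a graph is an ideal triangulation. The
set of edges of $\Gamma$ is denoted by $E(\Gamma)$. A \emph{flip} contracts
an edge that is not a loop and expands the new vertex in the other way.

\begin{theorem}\label{flips}
{\rm(Harer \cite{Ha}, Penner \cite{Pe}; see \cite[Theorem~3.10]{FST}.)}
Any two graphs are connected by flips. Every closed sequence of flips is a
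consequence of the following ones.

{\bf R.2} A flip followed by the flip in the new edge.

{\bf R.4} Four alternating flips in two edges with no common vertex.

{\bf R.5} Five alternating flips in two edges dual to the diagonals of a
triangulated pentagon.
\end{theorem}

The objects of the \emph{modular groupoid} are the $\cD(S)$-orbits of graphs
with numbered edges, and its morphisms are the orbits of pairs of such
graphs. Suppose that an algebra is attached to each graph, naturally with
respect to $\cD(S)$. An action of the groupoid is then given by isomorphisms
$\theta_{\Gamma\Gamma'}$ from the algebra of $\Gamma'$ to that of $\Gamma$
such that
\begin{equation}\label{cocycle}
\theta_{\Gamma\Gamma'}\theta_{\Gamma'\Gamma''}=\theta_{\Gamma\Gamma''},
\qquad g_*\theta_{\Gamma\Gamma'}=\theta_{g\Gamma,g\Gamma'}\,g_*
\quad(g\in\cD(S)).
\end{equation}
Here $g_*$ is the relabelling of edges by $g$. The group $\cD(S)$ acts on the
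algebra of $\Gamma$ by $\theta_{\Gamma,g\Gamma}\,g_*$, so graph symmetries
act by relabelling. By Theorem~\ref{flips}, to obtain (\ref{cocycle}) it is
enough to define $\theta$ for flips, naturally with respect to relabelling,
and to check {\bf R.2}, {\bf R.4} and {\bf R.5}.

\section{Teichm\"uller space. Graph coordinates.}

Let $\cT^H(S)$ be the Teichm\"uller space of $S$ with a choice of orientation
for each hole that is not a puncture. To describe a flip
$\Gamma\to\Gamma'$, we denote edges and their coordinates by the same
letters. The flip in $Z$ replaces the two vertices with cyclic orders
$(Z,B,A)$ and $(Z,D,C)$ by vertices with cyclic orders $(Z,A,D)$ and
$(Z,C,B)$.

\begin{theorem}\label{shear}
{\rm(Thurston, Fock; see \cite{Fo,FG,Pe}.)}
Each graph gives global coordinates $z_\alpha$, $\alpha\in E(\Gamma)$, which
identify $\cT^H(S)$ with $\RR^{E(\Gamma)}$ and are natural with respect to
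$\cD(S)$. Under a flip,
\begin{equation}\label{flip}
(A',B',C',D',Z')=
\bigl(A+\phi(Z),\,B-\phi(-Z),\,C+\phi(Z),\,D-\phi(-Z),\,-Z\bigr),
\end{equation}
where $\phi(x)=\log(1+e^x)$, and the other coordinates do not change. The
Weil--Petersson bivector is the sum of
$\partial_\alpha\wedge\partial_\beta+\partial_\beta\wedge\partial_\gamma
+\partial_\gamma\wedge\partial_\alpha$
over the vertices $(\alpha,\beta,\gamma)$.
\end{theorem}

An edge that occurs several times among $A,B,C,D$ receives the sum of the
corresponding increments, as one sees on the universal cover. All our
arguments allow such coincidences.

Let $L$ be the linear map
$(A,B,C,D,Z)\mapsto(A,B+Z,C,D+Z,-Z)$, with the same convention, and put
$$
v=\{\,\cdot\,,Z\}=\partial_A+\partial_C-\partial_B-\partial_D .
$$
Since $\phi(Z)-\phi(-Z)=Z$, the map (\ref{flip}) is the shear
$z\mapsto z+\phi(Z)v$ followed by $L$. The map $L$ preserves volume, and it
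is Poisson. Indeed, it fixes $\partial_\alpha$ for $\alpha\ne Z$ and sends
$\partial_Z$ to $\partial_B+\partial_D-\partial_Z$. It therefore takes the
contribution of the two old vertices to that of the two new ones:
$$
\partial_B\wedge\partial_A+\partial_D\wedge\partial_C+v\wedge\partial_Z
\ \longmapsto\
\partial_A\wedge\partial_D+\partial_C\wedge\partial_B-v\wedge\partial_Z .
$$

\section{Quantization}

Following \cite{CF}, we want an algebra with real generators $z_\alpha$ and
relations $[z_\alpha,z_\beta]=2\pi i\hbar\{z_\alpha,z_\beta\}$. A flip is to
act by (\ref{flip}) with $\phi$ replaced by
\begin{equation}\label{phi}
\ph(z)=-\frac{\pi\hbar}{2}\int_\Omega
\frac{e^{-ipz}\,dp}{\sinh(\pi p)\sinh(\pi\hbar p)},
\end{equation}
where $\Omega$ is the line ${\rm Im}\,p=\delta$ with $\delta>0$ small. The
algebra must therefore contain more than polynomials, and we make it precise
as follows.

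Let $\cA$ be the space of smooth complex functions $a$ on $\RR^{E(\Gamma)}$
such that, for some $N$, the function $a$ and each of its derivatives is
$O((1+|z|)^N)$. A family $a_\hbar$, $\hbar\ge0$, is \emph{smooth} if the same
holds for the derivatives in $(\hbar,z)$, locally uniformly in $\hbar$. An
operation is \emph{smooth} if it preserves smooth families. Let
$\cT^\hbar(\Gamma)$ be the space $\cA$ with complex conjugation and the Moyal
product
\begin{equation}\label{star}
(a\star b)(z)=\exp\Bigl(\pi i\hbar\sum_{\alpha,\beta}\{z_\alpha,z_\beta\}
\frac{\partial}{\partial z_\alpha}\frac{\partial}{\partial w_\beta}\Bigr)
a(z)b(w)\Big|_{w=z},
\end{equation}
the exponential being a Fourier multiplier. The polynomials form the Weyl
algebra with the required relations.

We use the Weyl calculus \cite[Ch.~4]{Zw} in the following form. Let
$\hbar>0$. Choose linear coordinates $(p,q,c)$, with $p,q\in\RR^r$, such that
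$\{p_j,q_k\}=\delta_{jk}$ and the other brackets vanish. For $a\in\cA$ and
fixed $c$, the distribution
\begin{equation}\label{kernel}
K_a(q,q';c)=(4\pi^2\hbar)^{-r}\int
a\Bigl(p,\frac{q+q'}2,c\Bigr)e^{-ip\cdot(q-q')/2\pi\hbar}\,dp
\end{equation}
is the kernel of an operator on the Schwartz space of $\RR^r$. This
correspondence is injective. It turns $\star$ into composition and complex
conjugation into the formal adjoint, so $\cT^\hbar(\Gamma)$ is an associative
$*$-algebra. It sends $p_1+g(q_1)$ to
$2\pi i\hbar\,\partial/\partial q_1+g(q_1)$. Being a partial Fourier
transform, the map $a\mapsto K_a$ is also unitary on $L^2$ up to a constant,
and it identifies the Schwartz spaces $\cS$ on the two sides.

The Chekhov--Fock theorem now reads as follows.

\begin{theorem}\label{main}
The algebras $\cT^\hbar(\Gamma)$ form a $\cD(S)$-equivariant quantization of
$\cT^H(S)$. Namely:

{\bf S.1} The product $\star$ is smooth. At $\hbar=0$ it is the pointwise
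product, and $(a\star b-b\star a)/2\pi i\hbar\to\{a,b\}$ as $\hbar\to0$.

{\bf S.2} For each flip, rule {\rm(\ref{flip})} with $\phi=\ph$ extends
uniquely to a $*$-isomorphism
$\mu:\cT^\hbar(\Gamma')\to\cT^\hbar(\Gamma)$. It is smooth, and at $\hbar=0$
it is the classical change of coordinates.

{\bf S.3} For every $\hbar\ge0$, these isomorphisms define an action of the
modular groupoid, and hence an action of $\cD(S)$ by $*$-automorphisms.
\end{theorem}

In particular, $\cT^0(\Gamma)$ is an algebra of functions on $\cT^H(S)$ that
does not depend on $\Gamma$ and carries the geometric action of $\cD(S)$. It
contains the coordinates of all graphs and all smooth functions with compact
support.

For a self-adjoint operator $X$, define a function on the Hilbert space by
$$
\fm{X}(f)=\|e^{X/2}f\|^2,
$$
with the value $\infty$ outside the domain of $e^{X/2}$. This is the closed
quadratic form of $e^X$, so it determines $X$. The proof of the theorem rests
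on the following identity.

\begin{lemma}\label{sum}
Let $\hbar>0$, and let $Q=x$ and $P=\pm2\pi i\hbar\,\partial/\partial x$ act
on square integrable functions of $x$ and possibly of other real variables.
Then $P$, $P+Q$ and $P+\ph(Q)$ are essentially self-adjoint on $\cS$, and
their closures satisfy
\begin{equation}\label{add}
\fm{P+\ph(Q)}=\fm{P}+\fm{P+Q}.
\end{equation}
\end{lemma}

Our argument also gives the unitary form of the pentagon identity, stated in
\cite{CF} and proved in \cite{Go}. Put
$F_g(z)=\exp\bigl(\frac1{2\pi i\hbar}\int_0^z g\bigr)$. Up to a constant
factor, $F=F_{\ph}$ is the quantum dilogarithm.

\begin{corollary}\label{K}
The fifth power of the unitary operator
$$
(Kf)(x)=\frac1{2\pi\sqrt\hbar}\int e^{-xz/2\pi i\hbar}F(z)f(z)\,dz
$$
on $L^2(\RR)$ is a scalar.
\end{corollary}

\noindent{\bf Remark.} The morphisms are called external in \cite{CF}. As in
the proof given there, this means that they are not required to be inner. It
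cannot mean that none is inner, since the elliptic involution of the
one-holed torus acts as the identity.

\subsection{The function $\ph$ and the sum of forms}

\begin{prop}
The function $\ph$ is holomorphic for $|{\rm Im}\,z|<\pi(1+\hbar)$ and real
on $\RR$. It has the following properties.

{\bf P.1} $\ph(z)-\ph(-z)=z$.

{\bf P.2} The function $\ph(x)$ is smooth in $\hbar\ge0$ and $x\in\RR$, with
$\phi^0(x)=\log(1+e^x)$. Its derivatives of positive order in $(\hbar,x)$ are
bounded in $x$, locally uniformly in $\hbar$.

{\bf P.3} $\ph(x+iy)-\max(x,0)$ is bounded in the strip $|y|\le\pi\hbar$.

{\bf P.4} The mean of $\ph(x+iy)$ over $|y|\le\pi\hbar$ is $\log(1+e^x)$.
\end{prop}

\noindent{\bf Proof.} With $\sigma(u)=\pi u/\sinh\pi u$, formula (\ref{phi})
becomes
$$
\ph(z)=-\frac12\int_\Omega\frac{e^{-ipz}}{p\sinh\pi p}\,\sigma(\hbar p)\,dp .
$$
This converges in the stated strip and makes sense at $\hbar=0$. The
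substitution $p\to-\bar p$ shows that $\ph$ is real on $\RR$. The
substitution $p\to-p$ shows that $\ph(z)-\ph(-z)$ is $\pi i$ times the
residue of the integrand at $0$. That residue is $-iz/\pi$, which gives
{\bf P.1}. For $\hbar=0$ and $x<0$, the residues at $p=in$ give
$\sum_{n\ge1}(-1)^{n+1}e^{nx}/n=\log(1+e^x)$, and {\bf P.1} extends this to
all $x$.

By {\bf P.1}, it is enough to prove the bounds in {\bf P.2} and {\bf P.3} for
$x\le0$. There $|e^{-ipx}|\le1$ on $\Omega$. Hence in both cases the
integrand, differentiated as required, is at most a polynomial in $|p|$ times
$e^{-\pi|p|}$, uniformly in $x$. Finally, the mean of $e^{py}$ over
$|y|\le\pi\hbar$ is $1/\sigma(\hbar p)$. Averaging therefore turns $\ph$ into
$\phi^0$, which is {\bf P.4}. \qed

\noindent{\bf Proof of Lemma~\ref{sum}.} Complex conjugation exchanges the
two signs, so take the plus sign. We regard $f$ as a function of $x$ with
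values in $L^2$ of the other variables.

Let $g$ be one of the functions $0$, $z$, $\ph(z)$. On $\RR$ the function
$F_g$ is unimodular, with derivatives of polynomial growth, and
$P+g(Q)=F_g^{-1}PF_g$ on $\cS$. This proves essential self-adjointness and
gives
$$
\fm{P+g(Q)}(f)=\|e^{P/2}F_gf\|^2 .
$$

By the Paley--Wiener theorem \cite[Ch.~I]{PW}, a function $u$ lies in the
domain of $e^{P/2}$ if and only if it is the lower boundary value of a
holomorphic function in the strip $0<y<\pi\hbar$ whose $L^2$ norms on
horizontal lines are bounded. In that case $e^{P/2}u$ is the upper boundary
value. (Boundary values are taken in $L^2_{\rm loc}$.) The function $F_g$ is
holomorphic and has no zeros on the closed strip, and
$$
w_g(x,y):=|F_g(x+iy)|^2
=\exp\Bigl(\frac1{\pi\hbar}\int_0^y{\rm Re}\,g(x+it)\,dt\Bigr).
$$
So $\fm{P+g(Q)}(f)$ is finite if and only if $f$ extends holomorphically to
the strip and
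$$
I_g(y)=\int w_g(x,y)\,\|f(x+iy)\|^2\,dx
$$
is bounded for $0<y<\pi\hbar$. Its value is then $I_g(\pi\hbar)$. The
extension of $f$ is unique, so it does not depend on $g$.

Now $w_0=1$ and $w_z=e^{xy/\pi\hbar}$. By {\bf P.3}, the ratio of $w_{\ph}$
to $\max(w_0,w_z)$ lies between two positive constants. Hence the two sides
of (\ref{add}) are finite for the same $f$. By {\bf P.4}, on the line
$y=\pi\hbar$ we have $w_{\ph}=1+e^x=w_0+w_z$. Hence the two sides are equal.
\qed

\subsection{Proof of Theorem~\ref{main} and its corollary}

We begin with two elementary facts about $\cA$. Let $v_1,\dots,v_d$ be
constant vector fields. A function $m(\hbar,z,t)$, $t\in\RR^d$, defines a
\emph{multiplier along $v_1,\dots,v_d$}: to find its value on $a$ at $z$,
apply the Fourier multiplier $m(\hbar,z,\cdot)$ to the function
$s\mapsto a(z+\sum s_jv_j)$ and set $s=0$.

\begin{lemma}\label{mult}
Suppose that $m$ and each of its derivatives is bounded by a polynomial in
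$t$, uniformly in $z$ and locally uniformly in $\hbar$. Then the multiplier
is a smooth operation on $\cA$.
\end{lemma}

\noindent{\bf Proof.} For all large $k$ it sends $a$ to
$$
\int\kappa(\hbar,z,s)\,
\bigl((1-{\textstyle\sum}v_j^2)^ka\bigr)(z+{\textstyle\sum}s_jv_j)\,ds,
\qquad
\kappa=\int\frac{e^{-is\cdot t}\,m(\hbar,z,t)}{(1+|t|^2)^k}\,
\frac{dt}{(2\pi)^d}.
$$
Let $a$ have growth exponent $N$. Integration by parts in $t$ shows that, for
$k$ large enough, any given finite set of derivatives of $\kappa$ in
$(\hbar,z)$ is $O((1+|s|)^{-N-d-1})$ uniformly in $z$. The corresponding
derivatives of the first integral are then $O((1+|z|)^N)$. \qed

The second fact is proved by the division trick familiar from Fourier
inversion, which is also used in \cite{Go}.

\begin{lemma}\label{rigid}
An automorphism $\theta$ of $\cT^\hbar(\Gamma)$ that fixes all $z_\alpha$ is
the identity.
\end{lemma}

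\noindent{\bf Proof.} Since
$z_\alpha b=\frac12(z_\alpha\star b+b\star z_\alpha)$, the map $\theta$
commutes with pointwise multiplication by $z_\alpha$. Given $a$ and a point
$w$, write $a=a(w)+\sum(z_\alpha-w_\alpha)b_\alpha$, where
$b_\alpha=\int_0^1(\partial_\alpha a)(w+s(z-w))\,ds\in\cA$. Applying $\theta$
and evaluating at $w$ gives $(\theta a)(w)=a(w)$. \qed

\noindent{\bf Statement S.1.} Lemma~\ref{mult} applies to the exponential in
(\ref{star}). At $\hbar=0$, the value of $a\star b$ is $ab$ and its
derivative in $\hbar$ is $\pi i\{a,b\}$.

\medskip\noindent{\bf Statement S.2.} With $L$ and $v$ as in Sec.~3, let $T$
be the multiplier $e^{it\psi}$ along $v$, where
$$
\psi=\frac12\int_{-1}^1\ph(Z+\pi\hbar ts)\,ds,
\qquad\mbox{and put}\qquad \mu a=T(a\circ L).
$$
By {\bf P.2}, Lemma~\ref{mult} applies to $e^{it(\psi-\phi^0(Z))}$. The
remaining factor $e^{it\phi^0(Z)}$ is the substitution
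$z\mapsto z+\phi^0(Z)v$, whose derivatives of positive order are bounded.
Thus $T$, and likewise $T^{-1}$, is a smooth operation on $\cA$. At $\hbar=0$
only the substitution remains, so $\mu$ is the classical change of
coordinates.

The operator $T$ fixes every function annihilated by $v$, and it sends a
linear function $\ell$ to $\ell+v(\ell)\ph(Z)$. By {\bf P.1}, the map $\mu$
therefore acts on the generators by (\ref{flip}) with $\phi=\ph$. It also
sends $g(Z')$ to $g(-Z)$.

Composition with $L$ is a $*$-isomorphism because $L$ is linear and Poisson.
If $v=0$, then $T=1$. If $v\ne0$ and $\hbar>0$, take $q_1=Z$ in
(\ref{kernel}), so that $v=\partial/\partial p_1$. In $K_a$ the variables $Z$
and $t$ become $(q_1+q_1')/2$ and $(q_1-q_1')/2\pi\hbar$, and hence
$$
K_{Ta}=F(q_1)^{-1}\,K_a\,F(q_1').
$$
So $T$ is conjugation by a unitary operator that preserves the Schwartz
space, and $\mu$ is a $*$-isomorphism. It is unique by Lemma~\ref{rigid}. The
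last formula also shows that \emph{$\mu$ maps $\cS$ onto $\cS$ and preserves
the $L^2$ norm}.

\medskip\noindent{\bf Statement S.3.} For $\hbar=0$ this follows from
Theorem~\ref{shear}, so let $\hbar>0$. The definition of $\mu$ is natural
with respect to relabelling. By Theorem~\ref{flips} and Lemma~\ref{rigid}, it
remains to check the three relations on linear functions.

In {\bf R.2}, the second flip is made in the coordinate $-Z$, with the roles
of $A,C$ and $B,D$ exchanged. Its increments cancel those of the first flip.
In {\bf R.4}, each flip fixes all functions of the coordinate of the other
edge and leaves the two vertices of that edge intact. Both orders of the
flips therefore give the same increments.

For {\bf R.5}, let $\Gamma_j=\Gamma_{j+5}$, $j\in\mathbb Z$, be the
successive graphs, and let
$\mu_j:\cT^\hbar(\Gamma_{j+1})\to\cT^\hbar(\Gamma_j)$ be the flips. In
$\Gamma_j$, let $x_j$ be the coordinate of the diagonal to be flipped next
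and $y_j$ that of the other diagonal. The latter occurs exactly once among
$A,B,C,D$. Choose the direction around the pentagon so that
$\{y_0,x_0\}=1$, that is, $y_0$ is $A$ or $C$. Then $x_1\circ L=y_0$ and
$y_1\circ L=-x_0$, so $\{y_1,x_1\}=1$, and so on. Thus for all $j$
$$
\mu_jx_{j+1}=y_j+\ph(x_j),\qquad \mu_jy_{j+1}=-x_j .
$$
Define $\theta_j:\cT^\hbar(\Gamma_j)\to\cT^\hbar(\Gamma_0)$ by $\theta_0=1$
and $\theta_{j+1}=\theta_j\mu_j$. We must show that $\theta_5$ fixes every
linear function.

Suppose first that a linear function $\ell$ has zero bracket with both
diagonals. Then so has $\ell\circ L$, because $L$ is Poisson, and hence $T$
fixes $\ell\circ L$. Repeating this five times, we see that $\theta_5\ell$
does not depend on $\hbar$. It therefore equals its classical value $\ell$.
Since $\{y_0,x_0\}\ne0$, these $\ell$ together with $x_0$ and $y_0$ span all
linear functions.

For the diagonals, put
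$$
X_j=\theta_jx_j=-\theta_{j+1}y_{j+1},\qquad
\ph(X_j)=\theta_j\ph(x_j)=\theta_{j+1}\ph(-y_{j+1}).
$$
These elements of $\cT^\hbar(\Gamma_0)$ satisfy
\begin{equation}\label{rec}
X_{j+1}+X_{j-1}=\ph(X_j).
\end{equation}
We identify an element $a$ with the operator $f\mapsto a\star f$ on
$\cS\subset L^2$, which determines it. If $P,Q$ are real linear functions
with $\{P,Q\}=\pm1$, then (\ref{kernel}) with $q_1=Q$ and $p_1=\pm P$ turns
them into the operators of Lemma~\ref{sum}, so (\ref{add}) holds. Moreover,
$\theta_j$ is unitary and $(\theta_ja)\star f=\theta_j(a\star\theta_j^{-1}f)$.
Hence (\ref{add}) holds for any real linear combinations $P,Q$ of $X_{j-1}$
and $X_j$ with commutator $\pm2\pi i\hbar$. Using (\ref{rec}) and (\ref{add})
alternately, we find
\begin{equation}\label{pent}
\begin{aligned}
\fm{X_3}&=\fm{-X_1+\ph(X_2)}=\fm{-X_1}+\fm{X_2-X_1}\\
&=\fm{-X_1}+\fm{-X_0-X_1+\ph(X_1)}\\
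&=\fm{-X_1}+\fm{-X_0-X_1}+\fm{-X_0}.
\end{aligned}
\end{equation}
The reflection $j\mapsto1-j$ preserves (\ref{rec}), and (\ref{add}) holds for
both signs of the commutator. The same calculation therefore gives
$$
\fm{X_{-2}}=\fm{-X_0}+\fm{-X_0-X_1}+\fm{-X_1}.
$$
The two sums are equal, so $X_3=X_{-2}$. Shifting the indices gives
$X_{j+5}=X_j$ for all $j$. Thus $\theta_5x_0=X_5=x_0$ and
$\theta_5y_0=-X_4=-X_{-1}=y_0$, and the theorem is proved. \qed

\noindent{\bf Proof of Corollary~\ref{K}.} Let $Q=x$ and
$P=2\pi i\hbar\,d/dx$. The operator $K$ maps $\cS$ onto itself, and there
$K^{-1}PK=-Q$ and $K^{-1}QK=P+\ph(Q)$. So the operators $X_j=K^{-j}QK^j$
satisfy (\ref{rec}), with $X_{-1}=-P$. Each pair of operators used in
(\ref{pent}) or in its reflection is carried to $(\pm P,Q)$ by a power of $K$
and a metaplectic operator. The same calculation thus gives $X_3=X_{-2}$.
Hence $K^5$ commutes with every $X_j$. In particular, it commutes with the
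irreducible pair $P,Q$, so it is a scalar. \qed

\end{document}
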